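\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{sthm}{Theorem S}
\newtheorem*{lwythm}{Theorem LWY}
\newtheorem*{emthm}{Theorem EM}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Smooth denominators and missing digit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{135mm}
{\footnotesize {\bf Abstract.} Let $C(b,D)$ consist of the numbers in $[0,1]$ that can be written in base $b$ with digits from a proper subset $D$ of $\{0,\ldots,b-1\}$. The known finiteness theorems for rationals in $C(b,D)$ with very smooth denominators need a large prime power in the denominator. We treat the opposite case. We show that the largest prime power dividing the denominator $q$ of a rational point of $C(b,D)$ eventually exceeds every fixed multiple of $\log q$. In particular, $C(b,D)$ contains only finitely many fractions whose denominator is a primorial or a central binomial coefficient. For these fractions, for the harmonic numbers and for all non-integral factorial ratios we prove more: digit blocks are equidistributed in the period of the $n$-th term, with error at most $\exp(-n^{1/6})$ for large $n$.}
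\end{minipage}
\end{center}

\begin{center}
{\footnotesize {\bf Key words:} missing digit sets, rational points, multiplicative orders, exponential sums}
\end{center}

\section{Introduction}
\subsection{Background and motivation}

Mahler \cite{Ma} asked how well points of the middle-third Cantor set $C$ can be approximated by rationals lying in $C$. Behind his question is a more basic one: which integers are denominators of such rationals? The rational points of $C$ are easy to list by their eventually periodic expansions, but the list says little about the factorisation of their denominators. We are concerned here with smooth denominators, whose prime factors are all small.

Fix an integer $b\ge2$ and a non-empty proper subset $D$ of $\{0,\ldots,b-1\}$. The missing digit set $C(b,D)$ consists of the numbers in $[0,1]$ having a base $b$ expansion with all digits in $D$. Fractions $a/q$ are always in lowest terms. We write $P(q)$ for the largest prime dividing $q$, $P^*(q)$ for the largest prime power dividing $q$, and $\rad(q)$ for the product of the primes dividing $q$.

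Wall \cite{Wa} found all the terminating decimals in $C$; there are finitely many. Schleischitz \cite{Sc} proved that $C(b,D)$ contains only finitely many rationals whose denominators are composed of a fixed finite set of primes not dividing $b$. Shparlinski \cite{Sh} made this quantitative.

\begin{sthm}
There is a constant $c=c(b)>0$ such that, if $a/q\in C(b,D)$ with $q\ge3$ coprime to $b$, then
\[
P(q)\ \ge\ c\sqrt{\log q\,\log\log q}\,.
\]
\end{sthm}

\noindent Li, Li and Wu \cite{LLW} extended these results to general non-dense $\times b$-invariant sets. Jiang, Kong, Li and Wang \cite{JKLW} then asked which of the numbers $1/n!$ lie in $C$. Lin, Wu and Yang \cite{LWY} answered their question and proved the following general statement.

\begin{lwythm}
The set $C(b,D)$ contains $1/n!$ for only finitely many $n$.
\end{lwythm}

\noindent Kominers \cite{Kom} turned their argument into a criterion that also covers superfactorials, products of polynomial values and products of Fibonacci numbers. Three observations mark the limits of the available methods.

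\begin{itemize}
\item Theorem S, Theorem LWY and the criterion of \cite{Kom} use a mechanism going back to Korobov \cite{Kor}. If a sufficiently high power of a prime $p\nmid b$ divides $q$, then the orbit of $a/q$ under multiplication by $b$ modulo one contains a translate of a large subgroup of $p$-power order. This gives nothing when $q$ is squarefree.

\item By the prime number theorem, \emph{all} integers satisfy
\begin{equation}\label{trivial}
P^*(q)\ \ge\ (1+o(1))\log q\qquad(q\to\infty).
\end{equation}
For squarefree $q$ we have $P(q)=P^*(q)$, so Theorem S is then weaker than \eqref{trivial}.

\item Bourgain \cite{Bo} proved that the period of $a/q$ is equidistributed if its length is at least a fixed power of $q$. But when $P^*(q)\ll\log q$ the period has length $q^{o(1)}$. The reason is that, by Brun's sieve, few of the numbers $p-1$ have a prime factor comparable with $p$.
\end{itemize}

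Thus the denominators that are closest to equality in \eqref{trivial} escape both methods. They include the primorials $\prod_{p\le n}p$ and the central binomial coefficients $\binom{2n}{n}$. Numbers of both kinds do occur as denominators in $C$, since in base three
\[
\frac1{2\cdot3\cdot5}=0.0\overline{0022}\qquad\text{and}\qquad \binom{10}{5}^{-1}=0.00\overline{000222}\,.
\]
As far as we know, the following has remained open, even for $C$.

\begin{problem}
Does $C(b,D)$ contain only finitely many reciprocals of primorials and of central binomial coefficients? More generally, can \eqref{trivial} be improved for the denominators of rationals in $C(b,D)$?
\end{problem}

\noindent We answer both questions affirmatively. Instead of one large prime power dividing the denominator, we use many different primes dividing the length of the period.

\subsection{Main results}

Let $\T=\mathbb{R}/\Z$. A subset of $\T$ is \emph{$\eps$-dense} if it meets every open arc of length $\eps$. For $x\in\T$ put $\Orb(x):=\{b^jx:j\ge0\}$. If $x\in C(b,D)$ and the digit $d$ is not in $D$, then $\Orb(x)$ misses the arc $(d/b,(d+1)/b)$. Hence
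\begin{equation}\label{obs}
x\in C(b,D)\quad\Longrightarrow\quad \Orb(x)\ \text{is not $1/b$-dense.}
\end{equation}
Our first theorem concerns denominators that are divisible by a positive proportion of the primes up to some point. The set of these primes may be arbitrary. As usual, $\pi(y)$ is the number of primes up to $y$.

\begin{theorem}\label{dense}
For every $\delta>0$ there is $\eta=\eta(b,\delta)>0$ with the following property. Let $0<\eps<1$ and $A\ge1$, and let $y$ be sufficiently large in terms of $b,\delta,\eps,A$. Suppose that $q$ is divisible by at least $\delta\pi(y)$ of the primes up to $y$, and that
\[
P(q)\le y^A\qquad\text{and}\qquad \log q\le y^{1+\eta}.
\]
Then $\Orb(a/q)$ is $\eps$-dense for every $a$ coprime to $q$.
\end{theorem}

This improves \eqref{trivial} by an unbounded factor.

\begin{corollary}\label{erdos}
Let $q\to\infty$ through the denominators of rationals in $C(b,D)$. Then
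\[
\frac{P^*(q)}{\log q}\to\infty .
\]
For each fixed $A\ge1$ we also have $P(q)/\log q\to\infty$ along those denominators that satisfy $q\le\rad(q)^A$, and in particular along the squarefree ones.
\end{corollary}

\begin{remark}
The numbers $1/(3^n+1)$ lie in $C$. For their denominators, the relation $P(q)/\log q\to\infty$ follows from Stewart's work \cite{St} on the conjecture of Erd\H{o}s that $P(2^n-1)/n\to\infty$. We do not prove this relation for all denominators in $C(b,D)$, and we obtain no explicit rate in Corollary~\ref{erdos}.
\end{remark}

If $q$ is divisible by all the primes in a long interval, we can replace density by equidistribution, with a strong error term. The \emph{discrepancy} of points $x_1,\ldots,x_\ell\in\T$ is
\[
\sup_J\Big|\frac{\#\{j:x_j\in J\}}{\ell}-|J|\Big|,
\]
where $J$ runs over all arcs. For rational $x$ the sequence $(b^jx)$ in $\T$ is eventually periodic, and we let $\Delta(x)$ be the discrepancy of one period. Thus each word of length $s$ occurs in the expansion of $x$ with a frequency that differs from $b^{-s}$ by at most $\Delta(x)$.

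\begin{theorem}\label{equi}
Let $0<\alpha<\beta\le1$ and $A\ge1$, and let $y$ be sufficiently large in terms of $b,\alpha,\beta,A$. Suppose that $q$ is divisible by every prime in $(\alpha y,\beta y]$, and that
\[
P(q)\le y\qquad\text{and}\qquad \log q\le y(\log y)^A .
\]
Then $\Delta(a/q)\le\exp(-y^{1/6})$ for every $a$ coprime to $q$.
\end{theorem}

\begin{corollary}\label{seq}
Let $(x_n)$ be one of the following sequences.
\begin{itemize}
\item[(i)] Any sequence of fractions whose denominators are $\prod_{p\le n}p$, or $\lcm(1,\ldots,n)$, or $\binom{2n}{n}$, or $\frac1{n+1}\binom{2n}{n}$.
\item[(ii)] The harmonic numbers $1+\frac12+\cdots+\frac1n$.
\item[(iii)] A factorial ratio $\prod_i(u_in)!\big/\prod_j(w_jn)!$, formed from finitely many fixed positive integers $u_i,w_j$, that fails to be an integer for at least one $n$.
\end{itemize}
Then $\Delta(x_n)\le\exp(-n^{1/6})$ for all large $n$. In particular, the fractional part of $x_n$ lies in $C(b,D)$ for only finitely many $n$.
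\end{corollary}

\subsubsection{An example: sumsets inside an orbit}

Take $b=3$ and $q=11\cdot29$. The orders of $3$ modulo $11$ and $29$ are $5$ and $28$. So $g=3^{28}$ has order $5$ modulo $q$ and is $1$ modulo $29$, while $h=3^{20}$ has order $7$ modulo $q$ and is $1$ modulo $11$. Hence $q$ divides $(g-1)(h-1)$, and for $x=a/q$ we have
\[
g^ih^jx=x+(g^i-1)x+(h^j-1)x\qquad\text{in }\T.
\]
The orbit of $x$ therefore contains a sumset, with one summand for each of the primes $5$ and $7$.

Here is the outline of the general argument. Suppose that $N$ primes dividing the period act on separate factors of $q$ in this way. A typical factor has logarithm at most about $(\log q)/N$. This is too large for us to prove that the corresponding summand is equidistributed. We can, however, show that its variance is at least about $N/\log q$. The variances add, so the sum spreads over the circle once $N^2$ is much larger than $\log q$. For the product of the primes up to $y$ we can take $N\ge y^{3/5-o(1)}$, whereas $\log q\sim y$. In Theorem~\ref{dense} the factors may overlap, and the sumset is replaced by the image of a polynomial of bounded degree.

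\section{Preliminaries: exponential sums and primes}\label{prelim}

We write $\|x\|$ for the distance from $x$ to the nearest integer and $e(x)=e^{2\pi ix}$. The letters $p$ and $r$ denote primes, $v_p$ is the $p$-adic valuation, $\omega(q)$ is the number of primes dividing $q$, and $\ord_m(b)$ is the multiplicative order of $b$ modulo $m$. Besides the estimates of Mertens and the prime number theorem, we use the following classical results.

\begin{itemize}
\item \emph{The Erd\H{o}s--Tur\'an inequality} \cite{KN}. For every integer $H\ge1$, the discrepancy of $x_1,\ldots,x_\ell$ is
\[
\ll\frac1H+\sum_{h\le H}\frac1h\,\Big|\frac1\ell\sum_{j\le\ell}e(hx_j)\Big| .
\]

\item \emph{The theorems of Weyl and Hua} \cite{KN}, \cite[Theorem 7.1]{Va}. A real polynomial with an irrational non-constant coefficient is equidistributed modulo one on the positive integers. If $a_1,\ldots,a_k$ are integers with $\gcd(a_1,\ldots,a_k,m)=1$, then
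\[
\sum_{t=1}^m e\big((a_1t+\cdots+a_kt^k)/m\big)\ll_k m^{1-1/(2k)} .
\]

\item \emph{Sunflowers and Ramsey's theorem} \cite{ER,Ra}. Given $k$ and $n$, every sufficiently large family of sets of size at most $k$ has members $T\cup U_1,\ldots,T\cup U_n$, where $T,U_1,\ldots,U_n$ are pairwise disjoint and the $U_i$ are non-empty. If the subsets of size at most $k$ of a sufficiently large set are coloured with $n$ colours, then there are $n$ elements among which the colour of such a subset depends only on its size.

\item \emph{Primes in progressions.} Let $\pi(u;m)$ count the primes $p\le u$ with $p\equiv1\pmod m$. The Bombieri--Vinogradov theorem \cite{Da} provides a constant $B$ such that
\[
\sum_{m\le y^{1/2}(\log y)^{-B}}\ \max_{u\le y}\Big|\pi(u;m)-\frac{\pi(u)}{\varphi(m)}\Big|\ll\frac{y}{(\log y)^2}\,.
\]
The Brun--Titchmarsh inequality \cite{MV} states that, for $u\ge0$ and $Y>m$,
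\[
\pi(u+Y;m)-\pi(u;m)\le\frac{2Y}{\varphi(m)\log(Y/m)}\,.
\]
\end{itemize}

\noindent We also need a theorem of Erd\H{o}s and Murty \cite{EM}.

\begin{emthm}
Let $\tau(p)$ be any positive function tending to zero as $p\to\infty$. Then $\ord_p(b)\ge p^{1/2+\tau(p)}$ for all but $o(\pi(y))$ primes $p\le y$.
\end{emthm}

The two corollaries follow quickly from the theorems.

\begin{proof}[\rm\textbf{Proof of Corollary~\ref{erdos} modulo Theorem~\ref{dense}}]
Fix $A\ge1$ and put $y=A\log q$. If $P^*(q)\le y$, then $q\le y^{\omega(q)}$. If $P(q)\le y$ and $q\le\rad(q)^A$, then $q\le y^{A\omega(q)}$. In either case all prime factors of $q$ are at most $y$ and, for large $q$,
\[
\omega(q)\ \ge\ \frac{y}{A^2\log y}\ \ge\ \frac{\pi(y)}{2A^2}\,.
\]
As $\log q\le y$, Theorem~\ref{dense} shows that $\Orb(a/q)$ is $1/b$-dense when $q$ is large. By \eqref{obs}, only finitely many such $q$ are denominators of points of $C(b,D)$. Since $A$ may be taken arbitrarily large, both assertions follow.
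\end{proof}

\begin{proof}[\rm\textbf{Proof of Corollary~\ref{seq} modulo Theorem~\ref{equi}}]
The primorial, the least common multiple and the denominator of the harmonic number all divide $\lcm(1,\ldots,n)=e^{O(n)}$, and are divisible by every prime in $(n/2,n]$. For these we take $y=n$. The other two denominators in (i) are at most $4^n$, divide $(2n)!$, and are divisible by every prime in $(n+1,2n]$. For these we take $y=2n$, $\alpha=3/4$ and $\beta=1$.

In case (iii), let $M$ be the largest of the $u_i$ and $w_j$, and consider Landau's function
\[
\lambda(t):=\sum_i\lfloor u_it\rfloor-\sum_j\lfloor w_jt\rfloor .
\]
It is a right-continuous step function that vanishes on $[0,1/M)$, and Legendre's formula gives $v_p(x_n)=\sum_{s\ge1}\lambda(n/p^s)$. Some $x_n$ is not an integer, so $\lambda$ is negative on an interval $[t_0,t_1)$ with $t_0\ge1/M$. If $n$ is large and $p\in(n/t_1,n/t_0]$, then $n/p^2<1/M$ and hence $v_p(x_n)<0$. The denominator of $x_n$ divides $\prod_j(w_jn)!$, so its prime factors are at most $Mn$ and its logarithm is $O(n\log n)$. Theorem~\ref{equi} therefore applies with $y=Mn$.

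The last assertion follows from \eqref{obs}.
\end{proof}

\section{Proofs of Theorems~\ref{dense} and \ref{equi}}

Let $q'$ be the largest divisor of $q$ coprime to $b$. For large $j$ the point $b^ja/q$ has denominator $q'$. Passing from $q$ to $q'$ removes at most $\omega(b)$ primes, all of them at most $b$. So it suffices to consider denominators coprime to $b$, provided that we allow for this loss.

From now on, $q\ge2$ is coprime to $ab$, and
\[
x:=a/q\in\T,\qquad \ell:=\ord_q(b).
\]
Let $R$ be a finite set of primes. For each prime $p\mid q$ put
\[
S_p:=\big\{r\in R:\ r\text{ divides the order of $b$ modulo }p^{v_p(q)}\big\},
\]
and let $N$ be the number of distinct non-empty sets among the $S_p$. For $S\subseteq R$ put
\[
q_S:=\prod_{p\mid q,\ S\subseteq S_p}p^{v_p(q)} .
\]
Both theorems rest on the following proposition.

\begin{proposition}\label{key}
Suppose that $\#S_p\le k$ for every $p\mid q$.
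\begin{itemize}
\item[(i)] If $\Orb(x)$ is not $\eps$-dense, then $N^2\ll_{b,\eps,k}\log q$.
\item[(ii)] If $k=1$, then
\[
\Big|\frac1\ell\sum_{j=0}^{\ell-1}e(b^jx)\Big|\ \le\ 2\exp\Big(-\frac{N^2}{1280\log q}\Big).
\]
\end{itemize}
\end{proposition}

\subsection{Proof of Proposition~\ref{key} (i)}

We begin with polynomials in one variable.

\begin{lemma}\label{weyl}
Given $k\ge1$ and $0<\eps<1$, there is a positive integer $Q=Q(k,\eps)$ with the following property. If $f$ is a real polynomial of degree at most $k$ and $\{f(t):t=0,1,2,\ldots\}$ is not $\eps$-dense modulo one, then $Q(f(1)-f(0))\in\Z$.
\end{lemma}

\begin{proof}[\rm\textbf{Proof}]
By Weyl's theorem the non-constant coefficients of $f$ are rational. Let $m$ be their least common denominator. The corresponding denominator for $hf$ is $m/\gcd(m,h)\ge m/h$, so Hua's bound gives
\[
\frac1m\sum_{t=1}^me(hf(t))\ll_k(h/m)^{1/(2k)}\qquad(h\ge1).
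\]
By the Erd\H{o}s--Tur\'an inequality, $f(1),\ldots,f(m)$ have discrepancy less than $\eps$ as soon as $m$ exceeds some integer $m_0(k,\eps)$. Hence $m\le m_0$, and $Q=m_0!$ will do.
\end{proof}

The next lemma says that a polynomial of bounded degree on a discrete cube cannot avoid an arc unless all but boundedly many of its coefficients are close to multiples of $1/Q$. It is similar in spirit to the theorem of Nisan and Szegedy \cite{NS} that a Boolean function of bounded degree depends on boundedly many variables.

\begin{lemma}\label{cube}
Let $Q=Q(k,\eps)$ be as in Lemma~\ref{weyl}, and let $\sigma>0$. There is $M=M(k,\eps,\sigma)$ with the following property. Let $R$ be any finite set, let $c_S\in\T$ for $S\subseteq R$, with $c_S=0$ when $\#S>k$, and put
\[
\Phi(W):=\sum_{S\subseteq W}c_S\qquad(W\subseteq R).
\]
If the image of $\Phi$ is not $\eps$-dense, then $\|Qc_S\|\ge\sigma$ for at most $M$ sets $S$.
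\end{lemma}

\begin{proof}[\rm\textbf{Proof}]
Call $S$ \emph{active} if $\|Qc_S\|\ge\sigma$. Suppose that the lemma is false. Then there are maps $\Phi$ with arbitrarily many active sets, each missing an open arc of length $\eps$. By changing $c_\emptyset$ we may assume that the arc is always $(0,\eps)$.

Given $m$, choose such a $\Phi$ with active sets $T\cup U_1,\ldots,T\cup U_{2^km}$ forming a sunflower. Since $U_i\ne\emptyset$, M\"obius inversion gives
\[
c_{T\cup U_i}=\sum_{V\subseteq T}\ \sum_{U\subseteq U_i}(-1)^{\#(T\setminus V)+\#(U_i\setminus U)}\big(\Phi(V\cup U)-\Phi(V)\big).
\]
The sum has at most $2^k$ terms. So for each $i$ there are $V_i\subseteq T$ and $U_i'\subseteq U_i$ with
\[
\big\|Q\big(\Phi(V_i\cup U_i')-\Phi(V_i)\big)\big\|\ge2^{-k}\sigma .
\]
There are at most $2^k$ possibilities for $V_i$, so after relabelling $V_1=\cdots=V_m=V$. For $I\subseteq\{1,\ldots,m\}$ put $\Psi(I):=\Phi(V\cup\bigcup_{i\in I}U_i')$. Grouping the sets $S$ according to which of the $U_i'$ they meet, we obtain
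\[
\Psi(I)=\sum_{J\subseteq I}d_J,\qquad d_J=0\ \text{ if }\#J>k,\qquad \|Qd_{\{i\}}\|\ge2^{-k}\sigma\ \text{ for all }i.
\]
The map $\Psi$ also misses $(0,\eps)$.

Given $n\ge k$, divide $\T$ into $n$ equal arcs and colour $J$ by the arc containing $d_J$. Take $m$ large enough for Ramsey's theorem and restrict $\Psi$ to a homogeneous set of $n$ indices. This gives a map $\Psi_n$ whose coefficients $d_J$ with $\#J=s$ all lie within $1/n$ of a single point $\beta_{s,n}$, for each $0\le s\le k$. Pass to a subsequence along which $\beta_{s,n}\to\beta_s$ for every $s$. For a fixed integer $t\ge0$, the values of $\Psi_n$ on sets of size $t$ converge to
\[
f(t):=\sum_{s=0}^k\beta_s\binom ts .
\]
Hence $f(t)\notin(0,\eps)$ for all $t\ge0$. Lifting the $\beta_s$ to real numbers and applying Lemma~\ref{weyl}, we find that $Q\beta_1=0$ in $\T$. This contradicts $\|Q\beta_1\|\ge2^{-k}\sigma$.
\end{proof}

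We now prove part (i) of the proposition. For $r\in R$, let $\ell_r$ be the largest divisor of $\ell$ coprime to $r$, and put $g_r:=b^{\ell_r}$. Modulo $p^{v_p(q)}$, the order of $g_r$ is the largest power of $r$ dividing the order of $b$. Therefore
\begin{equation}\label{gr}
g_r\equiv1\pmod{p^{v_p(q)}}\quad\Longleftrightarrow\quad r\notin S_p .
\end{equation}
If $r\in S_p$ and $r\ne p$, then even $g_r\not\equiv1\pmod p$, because the residues modulo $p^{v_p(q)}$ that are $1$ modulo $p$ form a $p$-group. For $S\subseteq R$ define
\[
x_S:=\prod_{r\in S}(g_r-1)\cdot x\ \in\T .
\]
These points have the following properties.
\begin{itemize}
\item[(a)] We have $q_Sx_S=0$, by \eqref{gr}. In particular $x_S=0$ when $\#S>k$.
\item[(b)] If $S\subseteq S_p$, then $p$ divides the denominator of $x_S$. Indeed, the factors $g_r-1$ with $r\ne p$ are coprime to $p$, and the factor with $r=p$, if present, is not divisible by $p^{v_p(q)}$.
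\item[(c)] For all $j\ge0$ and $W\subseteq R$,
\[
\sum_{S\subseteq W}b^jx_S=b^j\prod_{r\in W}g_r\cdot x\ \in\ \Orb(x).
\]
\end{itemize}

Take $Q=Q(k,\eps)$ and $M=M(k,\eps,1/(2b))$. Let $\mathcal S$ be the family of non-empty sets $S_p$ with $p\nmid Q$, so that $\#\mathcal S\ge N-\omega(Q)$. Fix $S\in\mathcal S$. By (a) and (b), we have $\|Qb^jx_S\|\ge1/q_S$ for every $j\ge0$. Moreover, $\|bz\|=b\|z\|$ whenever $\|z\|<1/(2b)$. So among any $\lceil\log q_S/\log b\rceil$ consecutive values of $j$ there is one for which
\begin{equation}\label{act}
\|Qb^jx_S\|\ge\frac1{2b}\,.
\end{equation}
As $q_S\ge2$, it follows that \eqref{act} holds for a proportion at least $1/(3\log q_S)$ of the residues $j$ modulo $\ell$.

On the other hand, $\Orb(x)$ is not $\eps$-dense. By (a), (c) and Lemma~\ref{cube}, each $j$ satisfies \eqref{act} for at most $M$ sets $S$. Averaging over $j$ gives
\[
\sum_{S\in\mathcal S}\frac1{\log q_S}\le3M .
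\]
Each $S_p$ has at most $2^k$ subsets, so $\sum_{S\in\mathcal S}\log q_S\le2^k\log q$. The Cauchy--Schwarz inequality now yields $(\#\mathcal S)^2\le3M2^k\log q$, which proves part (i).\hfill$\Box$

\subsection{Proof of Proposition~\ref{key} (ii)}

We need a small saving in exponential sums over very small subgroups. For a prime modulus $m$, Konyagin \cite{Kon} obtained a saving of order $(\log m)^{-1-\eps}$ for subgroups of size about $\log m$ or more. The following version is restricted to subgroups of prime order, but allows any modulus. We prove it with a determinant.

\begin{lemma}\label{gap}
Let $m\ge2$ and $h$ be integers, and let $r\ge20\log m$ be a prime. Suppose that $\xi\in\T$ satisfies $h^r\xi=\xi$, and that $z:=(h-1)\xi$ satisfies $z\ne0$ and $mz=0$. Then
\[
\Big|\frac1r\sum_{i=0}^{r-1}e(h^i\xi)\Big|\ \le\ 1-\frac1{80\log m}\,.
\]
\end{lemma}

\begin{proof}[\rm\textbf{Proof}]
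Let $z_i\in(-\frac12,\frac12]$ represent $h^iz$. The $z_i$ are rational and have period $r$. If they are all equal, then $h^i\xi=\xi+iz$ and $rz=0$, so the exponential sum vanishes. We may therefore assume that they are not all equal.

Up to a permutation of its columns, the matrix $Z=(z_{i+j})_{0\le i,j<r}$ is a circulant. The eigenvalues of this circulant are the sums $\sum_iz_i\zeta^i$ with $\zeta^r=1$. Since $1+X+\cdots+X^{r-1}$ is irreducible over $\mathbb{Q}$, these sums are non-zero for $\zeta\ne1$. Thus $Z$ has rank at least $r-1$.

Write $z=c/m$ with $c\in\Z$. Then $Z$ is the sum of an integer matrix and the rank one matrix $(ch^ih^j/m)$. Expanding a minor of $Z$ by linearity in the rows, we see that every term with two rows from the second matrix vanishes. Hence
\begin{equation}\label{minor}
\text{every minor of $Z$ lies in }\tfrac1m\Z .
\end{equation}

Put $L:=\lfloor2\log m/\log2\rfloor+1$. Then $2^{L/2}>m$ and $L\le5\log m\le r/4$. We claim that
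\begin{equation}\label{energy}
E:=\sum_{i=0}^{r-1}z_i^2\ >\ \frac r{32L}\,.
\end{equation}
Suppose not. For $t=0,1,\ldots,L$ we construct a non-singular $t\times t$ submatrix of $Z$ in which the squares of the entries sum to at most $t/2$. We start with the empty matrix. Suppose that we have such a submatrix for some $t<L$, with rows $I$ and columns $J$. Call a row $i\notin I$ \emph{heavy} if $\sum_{j\in J}z_{i+j}^2>\frac18$, and a column $j\notin J$ \emph{heavy} if $\sum_{i\in I}z_{i+j}^2>\frac18$. In each row and each column of $Z$ the squares sum to $E$. So there are at most $8tE\le r/4$ heavy rows, and at most $r/4$ heavy columns. After deleting them, we are left with a matrix of rank at least $r/2-1>t$ that contains our submatrix. The Schur complement of the submatrix is therefore non-zero. This means that we can add a row and a column, neither of them heavy, and keep the submatrix non-singular. The squares of the new entries sum to at most $\frac18+\frac18+\frac14=\frac12$, as required.

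By Hadamard's inequality and the inequality between the arithmetic and geometric means, the final $L\times L$ determinant has absolute value at most $2^{-L/2}<1/m$. It is non-zero, which contradicts \eqref{minor}. This proves \eqref{energy}.

Finally, write $\frac1r\sum_ie(h^i\xi)=\rho\,e(\phi)$ with $\rho\ge0$. We have $1-\cos2\pi u\ge8\|u\|^2$ for real $u$, and $|z_i|\le\|h^{i+1}\xi-\phi\|+\|h^i\xi-\phi\|$. Therefore
\[
1-\rho\ \ge\ \frac8r\sum_{i=0}^{r-1}\|h^i\xi-\phi\|^2\ \ge\ \frac{2E}r\ >\ \frac1{16L}\ \ge\ \frac1{80\log m}\,.\qedhere
\]
\end{proof}

We now prove part (ii). The bound is trivial if $N^2<160\log q$, so assume that $N^2\ge160\log q$. Let $R_0$ be the set of primes in $R$ that divide $\ell$. Since $k=1$, we have $\#R_0=N$, and the divisors $q_{\{r\}}$ of $q$, for $r\in R_0$, are pairwise coprime and greater than one.

For $r\in R_0$ put $h_r:=b^{\ell/r}$. This has order $r$ modulo $q$, and it is $1$ modulo $q/q_{\{r\}}$. Hence $q$ divides $(h_r-1)(h_{r'}-1)$ whenever $r\ne r'$, and so
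\[
\prod_{r\in R_0}h_r^{i_r}\equiv1+\sum_{r\in R_0}(h_r^{i_r}-1)\pmod q
\]
for all $i_r\ge0$. Multiplication by the left-hand side permutes $\Orb(x)$. Averaging independently over $0\le i_r<r$, we obtain
\begin{equation}\label{prod}
\Big|\frac1\ell\sum_{j=0}^{\ell-1}e(b^jx)\Big|\ \le\ \max_{\xi\in\Orb(x)}\ \prod_{r\in R_0}\Big|\frac1r\sum_{i=0}^{r-1}e(h_r^i\xi)\Big| .
\end{equation}
Every $\xi\in\Orb(x)$ has denominator $q$. So $(h_r-1)\xi$ is non-zero and is annihilated by $q_{\{r\}}$.

At most $N/4$ primes $r\in R_0$ have $\log q_{\{r\}}>4(\log q)/N$, and at most $N/2$ have $r<N/2$. For each of the others, of which there are at least $N/4$,
\[
r\ \ge\ \frac N2\ \ge\ \frac{80\log q}N\ \ge\ 20\log q_{\{r\}} .
\]
By Lemma~\ref{gap}, the corresponding factor in \eqref{prod} is at most $\exp(-N/(320\log q))$. Multiplying these bounds proves part (ii).\hfill$\Box$

\subsection{Counting orders and completing the proofs}

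It remains to choose $R$ so that $N$ exceeds $y^{1/2}$ by a power of $y$. We need one lemma for each theorem.

\begin{lemma}\label{orders}
For every $\delta>0$ there are $\eta\in(0,\frac12)$ and an integer $k_0\ge3$ such that, for large $y$, all but at most $\delta\pi(y)$ primes $p\le y$ satisfy $p\nmid b$ and
\[
m(p):=\prod_{r\mid\ord_p(b),\ r>y^{1/k_0}}r\ \ge\ y^{1/2+\eta}.
\]
\end{lemma}

\begin{proof}[\rm\textbf{Proof}]
First, there is an integer $n\ge1$ such that the primes with $\ord_p(b)<p^{1/2+1/n}$ have upper density at most $\delta/4$ among all primes. Otherwise we could choose $y_1<y_2<\cdots$ tending to infinity such that, for each $n$, more than $\frac\delta4\pi(y_n)$ primes $p\le y_n$ satisfy this inequality. The function $\tau(p):=1/\min\{n:p\le y_n\}$ would then contradict Theorem EM. Fix such an $n$ and put $\eta=1/(3n)$. Discarding also the primes below $y/\log y$, we see that
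\begin{equation}\label{big}
\ord_p(b)\ge y^{1/2+2\eta}
\end{equation}
for all but $(\delta/4+o(1))\pi(y)$ primes $p\le y$.

Let $k_0\ge3$ and $z=y^{1/k_0}$, and let $s(p)$ be the largest divisor of $p-1$ composed of primes up to $z$. We use the Brun--Titchmarsh inequality for moduli up to $y^{1/2}$, and the bound $\pi(y;m)\le y/m$ for larger ones. For large $y$ this gives
\[
\sum_{p\le y}\log s(p)=\sum_{r\le z}\sum_{i\ge1}\pi(y;r^i)\log r\ \ll\ \frac{y\log z}{\log y}+y^{1/2}z\ \ll\ \frac y{k_0}\,,
\]
with absolute implied constants. So, if $k_0$ is large in terms of $\delta$ and $\eta$, then $s(p)\le y^\eta$ for all but $\frac\delta4\pi(y)$ primes $p\le y$.

Finally, only $O(y/z)$ primes $p\le y$ have $r^2\mid p-1$ for some $r>z$. Every other prime $p\nmid b$ satisfies $\ord_p(b)\le s(p)m(p)$. Together with \eqref{big}, this proves the lemma.
\end{proof}

The second lemma is a form of Goldfeld's theorem \cite{Go} on large prime factors of shifted primes. We repeat his argument, since we need the primes to lie in a given interval.

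\begin{lemma}\label{gold}
Let $0<\alpha<\beta\le1$. For large $y$, there are $\gg_{\alpha,\beta}y/\log y$ primes $p\in(\alpha y,\beta y]$ with $P(p-1)>y^{3/5}$.
\end{lemma}

\begin{proof}[\rm\textbf{Proof}]
Put $Y=(\beta-\alpha)y$ and $\Pi(m)=\pi(\beta y;m)-\pi(\alpha y;m)$. With $\Lambda$ the von Mangoldt function,
\[
\sum_{m\le y}\Lambda(m)\Pi(m)=\sum_{\alpha y<p\le\beta y}\log(p-1)=(1+o(1))Y .
\]
Recall that $\sum_{m\le u}\Lambda(m)/\varphi(m)=\log u+O(1)$. By the Bombieri--Vinogradov theorem, the terms with $m\le y^{1/2}(\log y)^{-B}$ contribute $(\frac12+o(1))Y$. By the Brun--Titchmarsh inequality, the remaining terms with $m\le y^{3/5}$ contribute at most
\[
(2+o(1))\,Y\int_{1/2}^{3/5}\frac{du}{1-u}=\big(2\log\tfrac54+o(1)\big)Y .
\]
The prime powers $m>y^{3/5}$ that are not prime contribute $O(y^{7/10}\log y)$, since $\Pi(m)\le y/m$. As $2\log\frac54<0.447$, the primes $m>y^{3/5}$ contribute at least $Y/20$ for large $y$. Each $p$ accounts for at most $\log y$ of this amount.
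\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{dense}}]
Apply Lemma~\ref{orders} with $\delta/2$ in place of $\delta$ to obtain $\eta$ and $k_0$. Call a prime $p\le y$ \emph{good} if $p\mid q$ and $m(p)\ge y^{1/2+\eta}$. Allowing for the primes that divide $b$, there are at least $\frac\delta3\pi(y)$ good primes when $y$ is large.

Let $R$ be the set of primes in $(y^{1/k_0},y]$. For each $p\mid q$, the order of $b$ modulo $p^{v_p(q)}$ is $\ord_p(b)$ times a power of $p$. Since $\ord_p(b)<p\le y^A$, we have $\#S_p\le k:=\lceil Ak_0\rceil+1$.

If $p$ is good, then $S_p\setminus\{p\}$ is the set of prime factors of $m(p)$, and in particular $S_p\ne\emptyset$. Fix a set $S$ and consider the good primes with $S_p=S$. If $p\in S$, then $p$ is the largest element of $S$, which leaves at most one possibility. If $p\notin S$, then $p\equiv1$ modulo $\prod_{r\in S}r=m(p)$, which leaves at most $y^{1/2-\eta}$ possibilities. Therefore
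\[
N\ \ge\ \frac{\delta\,\pi(y)}{3(1+y^{1/2-\eta})}\ \gg_\delta\ \frac{y^{1/2+\eta}}{\log y}\,.
\]
If $\Orb(a/q)$ were not $\eps$-dense, Proposition~\ref{key} (i) would give
\[
\frac{y^{1+2\eta}}{(\log y)^2}\ \ll_{b,\delta,\eps,A}\ \log q\ \le\ y^{1+\eta},
\]
which is false for large $y$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{equi}}]
Constants in this proof may depend on $b,\alpha,\beta,A$. Put $H=\lceil\exp(y^{0.18})\rceil$ and fix $1\le h\le H$. The point $ha/q$ has denominator $q^*:=q/\gcd(h,q)$. We shall apply Proposition~\ref{key} (ii) to it.

Consider the primes $p$ provided by Lemma~\ref{gold}. At most $O(y^{0.18})$ of them divide $h$, and the rest divide $q^*$. If $P(p-1)$ does not divide $\ord_p(b)$, then $\ord_p(b)\le y^{2/5}$. In that case $p$ divides $\prod_{d\le y^{2/5}}(b^d-1)$, a number with $O(y^{4/5})$ prime factors. So there are $\gg y/\log y$ primes $p\mid q^*$ for which $P(p-1)$ exceeds $y^{3/5}$ and divides $\ord_p(b)$. By the pigeonhole principle, there is $X\in[y^{3/5},y]$ such that $\gg y/(\log y)^2$ of them have $P(p-1)\in[X,2X)$.

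Let $R$ be the set of primes in $[X,2X)$. For any $p\mid q^*$, the number $p-1<X^2$ has at most one prime factor in $R$. If $p$ itself lies in $R$, then $p-1$ has no such factor, because $P(p-1)\le(p-1)/2<X$. Hence $\#S_p\le1$ for all $p\mid q^*$. Each $r\in R$ divides $p-1$ for at most $y/X$ primes $p\le y$, and so
\[
N\ \gg\ \frac X{(\log y)^2}\ \ge\ \frac{y^{3/5}}{(\log y)^2}\,.
\]
The period of $ha/q$ divides $\ell$, and $\log q^*\le y(\log y)^A$. Proposition~\ref{key} (ii) therefore gives
\[
\Big|\frac1\ell\sum_{j=0}^{\ell-1}e(hb^ja/q)\Big|\ \le\ 2\exp\Big(-\frac{c\,y^{1/5}}{(\log y)^{A+4}}\Big)
\]
with a constant $c>0$ that does not depend on $h$. By the Erd\H{o}s--Tur\'an inequality, $\Delta(a/q)\ll\exp(-y^{0.18})$. Hence $\Delta(a/q)\le\exp(-y^{1/6})$ for large $y$.
\end{proof}

\end{document}
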